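\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ol}{\overline}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Orb}{\mathcal{O}}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Boundaries of root basins of Newton maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be the Newton map of a polynomial with at least three distinct roots.
Wang, Yin and Zeng proved that every immediate root basin $B$ has locally
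connected boundary, and that $\partial B$ is a Jordan curve exactly when
$\deg(f|_B)=2$. We give a short proof of this theorem. The main new step
replaces the enhanced nest, and the classification of critical recurrence
behind it, by a nest of first return domains which is not centered at a
critical point. The puzzle and the covering inequality that we need are also
established in full.
\end{abstract}

\maketitle

\section{Introduction}

Newton's method looks for the roots of a complex polynomial $p$ by iterating
its \emph{Newton map}
$$f_p(z)=z-\frac{p(z)}{p'(z)}.$$
The starting points whose orbits converge to a root $a$ form the \emph{root
basin} of $a$, and the component of this open set which contains $a$ is the
\emph{immediate root basin}. For a quadratic polynomial with distinct roots
the basins are two half-planes. Cayley \cite{C} observed in 1879 that three
roots are a much harder matter.

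Przytycki \cite{P} and Shishikura \cite{Sh} showed that immediate root basins
are always simply connected. Their boundaries are more delicate, because they
may carry recurrent critical points. Roesch \cite{Ro} described them for cubic
polynomials, by means of puzzles. The general case is the following theorem of
Wang, Yin and Zeng \cite{WYZ}; local connectivity was also obtained by Drach
and Schleicher \cite{DS}.

\begin{theorem}\label{main}
Let $p$ be a polynomial with at least three distinct roots, and let $B$ be an
immediate root basin of $f_p$. Then $\partial B$ is locally connected. It is a
Jordan curve if and only if $\deg(f_p|_B)=2$.
\end{theorem}

Both known proofs, like the work of Roesch and Yin \cite{RY} on polynomials,
depend on two substantial tools. One is the enhanced nest of Kozlovski, Shen
and van Strien \cite{KSS}, with its complex bounds \cite{KS,QY}; see
\cite{CDKS} for an account. The other is the Covering Lemma of Kahn and Lyubich
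\cite{KL1}, of which Drach \cite{Dr} has recently given an elementary proof.
Both proofs also need a long construction of the puzzle, found in \cite{WYZ}
and in \cite{DMRS,DLSS} respectively.

The purpose of this paper is to prove Theorem \ref{main} without quoting any of
these results. Beyond textbook material we use only the simple connectivity of
immediate root basins and a routine surgery inside them, which are the starting
point of the earlier proofs as well. The argument is simpler in three respects.

First, and most importantly, there is no enhanced nest. We take a piece $Q_0$,
and let $Q_{n+1}$ be a first return domain of $Q_n$, chosen so that its return
is not immediate. The usual nests follow a critical point and so have no such
choice. Ours has bounded degree from one level to the next, and its return
times grow at least like the Fibonacci numbers. These two facts suffice for the
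complex bounds. Persistent recurrence, successors, and annuli free of the
postcritical set play no role.

Second, the puzzle is cut out by the plain preimages of the channel graph. We
do not modify the graph, and we do not need the pieces to be Jordan domains.
One fixed point count, proved by Rouch\'e's theorem, gives both the puzzle and
the separation of internal rays. The latter yields the Jordan curve criterion.

Third, periodic rays are handled by iterating one inverse branch on a slit
puzzle piece. No renormalization, external map or separating curve is needed.

Several ideas are borrowed. Theorem \ref{graph} is essentially due to Drach,
Mikulich, R\"uckert and Schleicher \cite{DMRS} and to Drach, Lodge, Schleicher
and Sowinski \cite{DLSS}. Our proof is a short version of their plan, also used
in \cite{WYZ}: count fixed points, then pull back a boundary arc of degree one.
Lemma \ref{count} is a variant of \cite[Theorem 4.8]{RS}, and its use on a
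curve disjoint from its image is in the spirit of \cite{BFJK}. Lemma
\ref{cover} is a weak form of the Covering Lemma. We prove it by hyperbolic
area, as Drach does in \cite{Dr}; this method originates in the work of Ye
\cite{Ye} and in \cite{DPU}. The scheme of playing many nested annuli against a
bounded local degree is that of Kahn and Lyubich \cite{KL2}, and the model for
our return times is the Fibonacci map \cite{LMil}. The language of ends, the
bounded degree case, and the use of an inverse branch along a periodic ray come
from \cite{WYZ}.

\vspace{6pt}
\noindent\textbf{Organization of the paper.}
Section \ref{pre} recalls the background. Section \ref{fix} contains the fixed
point count, which is applied in Section \ref{sec-graph} to the preimages of
the channel graph. In Section \ref{puzzle} we define the puzzle and attach an
end to every internal ray. Wandering ends are treated in Section
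\ref{wandering} and periodic rays in Section \ref{periodic}. Theorem \ref{main}
is deduced in Section \ref{final}.

\vspace{6pt}
\noindent\textbf{Notations.}
\begin{itemize}
\item $\EC$ is the Riemann sphere, $\D$ is the unit disk, and $J(f)$ is the
Julia set of $f$. Diameters are spherical.
\item A \emph{disk} is a domain in $\EC$ conformally isomorphic to $\D$. It
need not be a Jordan domain. Its hyperbolic metric has curvature $-1$.
\item For an open set $U$, we write $Y\Subset U$ if $\ol Y\subseteq U$.
\end{itemize}

\section{Preliminaries}\label{pre}

\subsection{Newton maps}
Let $p$ have $d\geq3$ distinct roots, and let $f=f_p$. Then $f$ has degree $d$.
Its fixed points are the $d$ roots, which are attracting, and $\infty$, which
is repelling. By a \emph{pole} we mean a point of $f^{-1}(\infty)\cap\C$. We
write $B_f$ for the union of the root basins, and
$\Omega_f=\bigcup_{n\geq 0}f^{-n}(\infty)$. The following two facts are quoted.

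\begin{itemize}
\item Every immediate root basin is simply connected \cite{P,Sh}.
\item There are a Newton map $\tilde f$ of degree $d$, whose immediate root
basins contain no critical points other than the roots, and a quasiconformal
homeomorphism of $\EC$ which conjugates $f$ near $J(f)$ to $\tilde f$ near
$J(\tilde f)$. See \cite[Section 3]{DMRS} or \cite[Section 2]{DLSS}.
\end{itemize}

This homeomorphism matches the immediate root basins of the two maps and
preserves the degrees $d_B=\deg(f|_B)$. So we may make the following assumption.

\begin{assumption}
For each immediate root basin $B$ there is a conformal isomorphism
$\phi_B:\D\to B$ with $f(\phi_B(w))=\phi_B(w^{d_B})$.
\end{assumption}

The \emph{internal ray} of angle $\theta\in\mathbb R/\mathbb Z$ is
$R_B(\theta)=\{\phi_B(re^{2\pi i\theta}):0<r<1\}$. A ray invariant under $f^k$
lands at a fixed point of $f^k$. Indeed, the hyperbolic distance from $z$ to
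$f^k(z)$ stays bounded as $z$ tends to $\partial B$ along the ray, so the
accumulation set, which is connected, consists of fixed points of $f^k$. In
particular the $d_B-1$ fixed rays of $B$ land at $\infty$.

The \emph{channel graph} $\Delta$ is the union of the closures of the fixed
rays of all immediate root basins. It cuts a small Jordan neighborhood of
$\infty$ into sectors, whose germs at $\infty$ we call \emph{corners}. Near
$\infty$ the map $f$ is an orientation preserving homeomorphism which preserves
each fixed ray. Hence it preserves each corner.

\subsection{Moduli}
For disks $Y\Subset U$, let $\md(U,Y)$ be the modulus of the annular component
of $U\setminus\ol Y$ adjacent to $\partial U$, and let $\W(U,Y)=1/\md(U,Y)$.
We use the following classical facts \cite{A,Mi}.

\begin{enumerate}
\item[(M1)] $\W(U,Y)$ is the infimum of $\int|\nabla v|^2$ over Lipschitz
functions $v$ with compact support in $U$ and $v=1$ on $Y$.
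\item[(M2)] If $g:U'\to U$ is a proper holomorphic map of degree $D$ and
$g(Y')\subseteq Y$, then $\W(U',Y')\leq D\,\W(U,Y)$. (Use $v\circ g$ in (M1).)
\item[(M3)] If $Y\Subset Y'\Subset U$, then $\md(U,Y)\geq\md(U,Y')+\md(Y',Y)$.
\item[(M4)] If $U_1\Supset Y_1\supseteq U_2\Supset Y_2\supseteq\cdots$ and
$\W(U_n,Y_n)$ is bounded, then $\bigcap U_n$ is a point.
\end{enumerate}

\section{Counting fixed points}\label{fix}

Let $V$ be a disk with $f(\partial V)\cap V=\emptyset$. Then $V\cap f^{-1}(V)$
is a union of components of $f^{-1}(V)$, so $f:V\cap f^{-1}(V)\to V$ is proper.
Let $k(V)$ be its degree, with $k(V)=0$ if $f(V)\cap V=\emptyset$. Let
$\Fix(V)$ be the number of fixed points in $V$.

\begin{lemma}\label{count}
Suppose in addition that $\partial V$ is locally connected and contains no
root. If $\infty\in\partial V$, suppose that $V$ coincides near $\infty$ with a
union of $s$ corners; otherwise put $s=0$. Then
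$$\Fix(V)\leq k(V)\leq\Fix(V)+s.$$
\end{lemma}

\begin{proof}
A Riemann map $\psi:\D\to V$ extends continuously to $\ol\D$. Exactly $s$
points of $\partial\D$ are sent to $\infty$, one for each corner, and we call
them corners too. The map $F=\psi^{-1}\circ f\circ\psi$ is proper of degree
$k(V)$ from an open subset of $\D$ to $\D$. For $0<t<t'<1$, Rouch\'e's theorem
on $\{|F|<t'\}$ shows that the equation
\begin{equation}\label{rouche}
F(w)=tw
\end{equation}
has exactly $k(V)$ solutions, counted with multiplicity. They satisfy
$f(\psi(w))=\psi(tw)$. Hence, as $t\to1$, they can accumulate only at fixed
points of $F$ in $\D$ and at corners.

The fixed points of $f$ are simple. So for $t$ close to $1$ there is exactly
one solution of \eqref{rouche} near each fixed point of $F$ in $\D$. At a
corner $\zeta$, the map $F$ extends by Schwarz reflection and fixes $\zeta$.
Since $\infty$ is repelling, the iterates of the local inverse of $F$ converge
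uniformly to $\zeta$ on a half-neighborhood, and by symmetry on a neighborhood.
Thus $\zeta$ is a repelling, hence simple, fixed point of the extension, and
\eqref{rouche} has at most one solution near $\zeta$.
\end{proof}

\section{The invariant graph}\label{sec-graph}

\subsection{Preimages of the channel graph}
We thicken $\Delta$ at the roots, and put
$$X_0=\Delta\cup\bigcup_B\phi_B(\{|w|\leq1/2\}),\qquad X_n=f^{-n}(X_0),$$
where $B$ runs over the immediate root basins. The sets $X_n$ increase. Each is
a finite cell complex which agrees with $\Delta$ near $\infty$ and is contained
in $B_f\cup f^{-n}(\infty)$. Every point of $B_f$ is interior to $X_n$ for
large $n$.

Let $G_n$ be the component of $X_n$ which contains $X_0$. Then $G_{n+1}$ is the
component of $f^{-1}(G_n)$ which contains $G_n$. The finitely many components
of $\EC\setminus G_n$ are the \emph{faces} of $G_n$. Each face $V$ satisfies
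the hypotheses of Lemma \ref{count} and contains no fixed point, so
\begin{equation}\label{ks}
k(V)\leq\text{the number of corners of }V.
\end{equation}

\begin{theorem}\label{graph}
\textup{1.} Every neighborhood of $\infty$ contains, for large $n$, all faces
of $G_n$ which have a corner.

\textup{2.} For large $n$ we have $f^{-1}(G_n)=G_{n+1}$.
\end{theorem}

\noindent\textbf{The idea of the proof.}
The corners of a face divide its boundary into sides. By \eqref{ks}, the sides
cannot all contain poles. A side without poles is pulled back with degree one,
so it shrinks, and it carries the whole face with it.

\begin{proof}
Fix a corner, and let $V_n$ be the face of $G_n$ which contains it. The $V_n$
decrease, so for $n\geq n_0$ they all have the same $s\geq1$ corners. We
consider only such $n$.

\smallskip
\emph{Step 1: the sides.}
Parametrize $\partial V_n$ by the unit circle, using a Riemann map. The corners
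cut the circle into $s$ open arcs. The corresponding paths in
$\partial V_n\setminus\{\infty\}$ are the \emph{sides} of $V_n$. The cyclic
order of the corners is the same for $V_n$ and $V_{n+1}$, because for any three
of them it can be read off from a tripod joining them in $V_{n+1}$. For a
corner $c$, let $\gamma_n=\gamma_n^c$ be the side running from $c$ to the next
corner $c'$. It begins along a fixed ray $R$ which does not depend on $n$. Let
$a$ be the root at which $R$ starts. We claim that, for $m\geq n$,
\begin{gather}
\gamma_n\cap\ol{V_m}\subseteq\gamma_m,\label{side}\\
\gamma_m\cup\{\infty\}\text{ separates }a\text{ from }V_m.\label{sep}
\end{gather}

If $s=1$, put $H=\C$. If $s\geq2$, join $c$ to $c'$ by a crosscut of $V_m$.
Together with $\infty$ it forms a Jordan curve, which has the two halves of
$V_m$ in different complementary components. Let $H$ be the component
containing $\gamma_m$. In both cases $H\cap\partial V_m=\gamma_m$ and
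$\partial H\subseteq V_m\cup\{\infty\}$. The connected set
$\{a\}\cup R\cup\gamma_n\cup\gamma_m$ lies in $G_m\setminus\{\infty\}$, hence
in $H$. This gives \eqref{side}. The open set $H\setminus\ol{V_m}$ contains $a$
and has its boundary in $\gamma_m\cup\{\infty\}$. This gives \eqref{sep}.

\smallskip
\emph{Step 2: a side without poles.}
The set $X_n\cap V_n=(X_n\setminus G_n)\cap\ol{V_n}$ is compact. So one
component $U_n$ of $\EC\setminus X_n$ contains all of $V_n$ except a compact
subset. In particular $\partial V_n\subseteq\ol{U_n}$. This definition makes
sense for all $n\geq0$. Since each $U_n$ contains our fixed corner, we have
$U_{n+1}\subseteq U_n$, and $f:U_{n+1}\to U_n$ is proper.

As $z\in V_{n+1}$ tends to $\partial V_{n+1}$, the point $f(z)\in V_n$ tends to
$\partial V_n$. By Schwarz reflection, $f$ induces an orientation preserving
covering between the two parametrizing circles, which sends each corner to
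itself. Let $\nu$ be its degree. Points of $V_n$ near the boundary have at
least $\nu$ preimages in $V_{n+1}$, so $\nu\leq k(V_n)\leq s$. The arc from $c$
to $c'$ is mapped over the corresponding arc and $\nu_c\geq0$ further full
turns, where $\nu_c\geq1$ if and only if $\gamma^c_{n+1}$ contains a pole.
Since $1+\sum_c\nu_c=\nu\leq s$, some side of $V_{n+1}$ contains no pole.

Choose $c$ such that $\gamma_n=\gamma_n^c$ contains no pole for infinitely many
$n$. A pole lying on infinitely many $\gamma_n$ would lie in every $\ol{V_m}$,
and hence, by \eqref{side}, on $\gamma_m$ for all large $m$. Therefore we can
fix $n$ such that no $\gamma_m$ with $m\geq n$ contains a pole. These sides can
then be parametrized by $u\in(0,1)$ so that
$$f(\gamma_{m+1}(u))=\gamma_m(u),\qquad m\geq n.$$

\smallskip
\emph{Step 3: this side shrinks.}
Fix $u$ and put $z_j=\gamma_{n+j}(u)$. For a connected open neighborhood $O$ of
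$z_0$, let $O_j$ be the component of $f^{-j}(O)$ containing $z_j$. We claim
that, for small $O$, no point belongs to infinitely many $O_j$.

Suppose that $z_0\in B_f$. As $z_0$ is not a root, a small $O$ is disjoint from
all its forward images, and the $O_j$ are pairwise disjoint.

Otherwise $z_0\in\Omega_f\setminus\{\infty\}$. Then $z_0\notin X_0$, so
$z_0\in U_0$. Choose $i$ with $f^i(z_0)=\infty$, and let $L=n+i$. Since
$f^i(\gamma_L)=\gamma_n$ omits $\infty$, we have $z_0\notin\gamma_L$, and
\eqref{side} gives $z_0\notin\ol{V_L}$. Take $O\subseteq U_0\setminus\ol{U_L}$.
The connected open set $O_j$ avoids $X_j$ and contains $z_j\in\ol{U_j}$, so it
lies in $U_j$. It avoids $U_{L+j}$, because $f^j(U_{L+j})=U_L$. Thus
$O_j\subseteq U_j\setminus U_{L+j}$, and the claim follows.

By Lemma \ref{shrink} below, $u$ has a neighborhood $I$ with
$\diam\gamma_m(I)\to0$. The same holds for small intervals $I$ at the two ends
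of $(0,1)$, because $\infty$ is repelling. By compactness of $[0,1]$, the sides
$\gamma_m$ converge uniformly to $\infty$. By \eqref{sep}, a small round disk
about $\infty$ which contains $\gamma_m$ also contains $V_m$. This proves the
first assertion.

\smallskip
\emph{Step 4: connectivity.}
Let $n$ be so large that no face of $G_n$ with a corner contains a pole.
Suppose that $f^{-1}(G_n)$ has a component $Y\neq G_{n+1}$. Then $Y$ lies in a
face $V$ of $G_n$, and $f(Y)=G_n$. In particular $V$ contains a pole, so $V$
has no corner. On the other hand $f(V)$ is a neighborhood of
$G_n\supseteq\partial V$, so $k(V)\geq1$. This contradicts \eqref{ks}.
\end{proof}

\subsection{Appendix: a shrinking lemma}
We used the following form of a standard fact (compare \cite{LMin}).

\begin{lemma}\label{shrink}
Let $f(z_{j+1})=z_j$ for $j\geq0$, let $O$ be a connected open neighborhood of
$z_0$, and let $O_j$ be the component of $f^{-j}(O)$ containing $z_j$. If no
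point belongs to infinitely many $O_j$, then $\diam O_j\to0$ after $O$ is
replaced by a smaller neighborhood.
\end{lemma}

\begin{proof}
Choose $i$ so that the $O_j$ with $j\geq i$ avoid the critical points and three
further given points. On a round disk $O'\subseteq O_i$ about $z_i$, the
branches of $f^{-j}$ sending $z_i$ to $z_{i+j}$ are defined and form a normal
family. By Hurwitz's theorem, a non-constant limit would put some point in
infinitely many $O_j$. So all limits are constant, and it suffices to shrink
$O$ until $O_i\Subset O'$.
\end{proof}

\section{The Branner--Hubbard--Yoccoz puzzle}\label{puzzle}

\subsection{Pieces and ends}
By Theorem \ref{graph} we can fix $N$ such that, with $G=G_N$, we have
$f^{-n}(G)=G_{N+n}$ for all $n\geq0$, and $f$ is injective on each face of $G$
which has a corner. A \emph{piece of depth $n$} is a face of $f^{-n}(G)$.
Pieces are disks, and there are finitely many of each depth. If two pieces
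meet, the deeper one is contained in the other. The map $f$ sends each piece of
depth $n+1$ properly onto a piece of depth $n$. A point
$z\notin B_f\cup\Omega_f$ lies in a unique piece $P_n(z)$ of each depth $n$.

A \emph{nest} is a sequence of pieces $P_0\supseteq P_1\supseteq\cdots$ with
$P_n$ of depth $n$. Its \emph{end} is the compact connected set
$\ee=\bigcap\ol{P_n}$. The image $f(\ee)$ is the end of the nest
$(f(P_{n+1}))$. No end meets $B_f$. We call $\ee$ \emph{regular} if it does not
meet $\Omega_f$ either. In that case $\ee=\bigcap P_n$, and $P_n=P_n(z)$ for
every $z\in\ee$.

\begin{proposition}\label{ends}
An end which is not regular is a single point. Two ends are equal or disjoint.
The only end with $f(\ee)=\ee$ is $\{\infty\}$.
\end{proposition}

\begin{proof}
An end which contains $\infty$ equals $\{\infty\}$, by Theorem \ref{graph}. So
an end which meets $f^{-n}(\infty)$ is contained in this finite set, and is a
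point. Two regular ends which meet have the same nest. Finally, let $\ee$ be
regular with $f(\ee)=\ee$. Then $f(P_{n+1})=P_n$, so $k(P_n)\geq1$. By
\eqref{ks} every $P_n$ has a corner, so $\infty\in\ee$, which is absurd.
\end{proof}

\subsection{The ends of internal rays}
From now on we fix an immediate root basin $B$ with root $a$, and we write
$\phi=\phi_B$, $b=d_B$ and $R(\theta)=R_B(\theta)$. The \emph{impression}
$I(\theta)$ is the set of all limit points of $\phi(w)$ as
$w\to e^{2\pi i\theta}$ in $\D$. It is compact and connected, and
$f(I(\theta))\subseteq I(b\theta)$.

The set $B\cap f^{-n}(G)$ consists of a closed disk $\phi(\{|w|\leq r\})$ and
the rays which $f^{N+n}$ maps to fixed rays. The rest of $B$ is a finite union
of sectors, each contained in a piece of depth $n$. The sectors containing the
angles slightly larger than $\theta$ determine a nest, and so do those
containing the angles slightly smaller. The two nests coincide unless
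$R(\theta)$ is eventually mapped to a fixed ray. In that case $R(\theta)$ lands
at a point of $\Omega_f$, and both ends equal this point. In all cases we
obtain a single end $\ee(\theta)$, and
$$I(\theta)\subseteq\ee(\theta),\qquad f(\ee(\theta))=\ee(b\theta).$$

\begin{proposition}\label{rays}
If $\theta_1\neq\theta_2$ and $\ee(\theta_1)=\ee(\theta_2)$, then for some
$j\geq0$ we have
$$b^j\theta_1\neq b^j\theta_2\quad\text{and}\quad
\ee(b^j\theta_1)=\ee(b^j\theta_2)=\{\infty\}.$$
In particular, a regular end equals $\ee(\theta)$ for at most one $\theta$.
\end{proposition}

\begin{proof}
Let $\ee$ be the common end, and let $\ell>0$ be the distance from $\theta_1$
to $\theta_2$ in $\mathbb R/\mathbb Z$. We claim that
\begin{equation}\label{short}
\ee\neq\{\infty\}\ \Longrightarrow\ \ell<\frac1{b+1}.
\end{equation}
Grant this, and let $\ee\neq\{\infty\}$. Then $b\theta_1\neq b\theta_2$, and
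their distance is $b\ell$ or $1-b\ell$. The second number exceeds $1/(b+1)$, so
if $f(\ee)\neq\{\infty\}$ the distance is $b\ell$. This growth cannot continue
forever, and the proposition follows.

To prove \eqref{short}, note that $\ee$ is disjoint from $\Delta$ and from
$f(\ee)$, by Proposition \ref{ends}. In particular
\begin{equation}\label{distinct}
\{b\theta_1,b\theta_2\}\cap\{\theta_1,\theta_2\}=\emptyset.
\end{equation}
Hence the compact set $K=\{a\}\cup R(\theta_1)\cup R(\theta_2)\cup\ee$ meets
$f(K)$ only at $a$. Take a connected open neighborhood $O$ of $\ee$, so small
that $\ol O$ avoids $\Delta\cup f(K)$ and $f(O)$ avoids $K\cup O$. Joining
initial segments of the two rays by an arc in $O$, we get a Jordan curve
$\Gamma$ through $a$. The connected set $f(\Gamma\setminus\{a\})$ is disjoint
from $\Gamma$, so it avoids one component $V'$ of $\EC\setminus\Gamma$. There
are $r>0$ and an open arc $A$ of angles, bounded by $\theta_1$ and $\theta_2$,
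such that for $0<\rho\leq r$
$$\phi(\rho e^{2\pi it})\in V'\iff t\in A.$$

Let $V=V'\setminus\phi(\{|w|\leq r^b/2\})$. This is a Jordan domain with no
fixed point on its boundary, and $f(\partial V)\cap V=\emptyset$. It does not
contain $a$. The other $d$ fixed points are joined to each other by the fixed
rays of the other basins, which avoid $\partial V$. By Lemma \ref{count},
$k(V)=\Fix(V)$ is $0$ or $d$.

If $k(V)=d$, then $f^{-1}(V)\subseteq V$. Looking at the points
$\phi(re^{2\pi it})$, we see that $bt\in A$ implies $t\in A$. Then $A$ is dense
in the circle, which is false. So $k(V)=0$, and the same points show that
$bA\cap A=\emptyset$. Therefore the length of $A$ is at most $1/(b+1)$.
Equality would make $bA$ the complementary arc of $A$, contrary to
\eqref{distinct}.
\end{proof}

\subsection{Strategy of the proof}
We have to show that every impression $I(\theta)$ is a point. This is clear if
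$\ee(\theta)$ is not regular. Call an end $\ee$ \emph{wandering} if the ends
$f^j(\ee)$, $j\geq0$, are pairwise distinct. In Section \ref{wandering} we show
that such an end is a point. By Proposition \ref{rays}, the remaining angles
are eventually periodic. Their ends may be large, and in Section \ref{periodic}
we deal with their impressions directly.

\section{Wandering ends are points}\label{wandering}

\begin{theorem}\label{wander}
Every wandering end is a single point.
\end{theorem}

Fix a wandering end $\ee$, which is necessarily regular, and a point $x\in\ee$.
Write $x_j=f^j(x)$ and $\Orb=\{x_j:j\geq0\}$. Put $\delta=2^{2d-2}$. The proof
splits according to whether the degrees
$$D_n=\deg\big(f^n:P_n(x)\to P_0(x_n)\big)$$
tend to infinity.

\subsection{The bounded degree case}
Let $O_\infty$ be an open neighborhood of $\infty$ so small that every piece of
depth $0$ which meets it has a corner, and that it contains no entire orbit
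other than $\{\infty\}$. Call a time $j$ \emph{good} if
$x_{j+N}\notin O_\infty$. Since $x\notin\Omega_f$, there are infinitely many
good times. For every large enough integer $l$,
\begin{equation}\label{good}
P_l(x_j)\Subset P_0(x_j)\quad\text{for all good }j.
\end{equation}
Otherwise there are arbitrarily deep pieces whose closures meet both $G$ and
$\EC\setminus f^{-N}(O_\infty)$. By K\"onig's lemma there is a nest of such
pieces, and its end meets both of these compact sets. But an end which meets
$G$ is a single point of $f^{-N}(\infty)$, by Proposition \ref{ends}.

\begin{proposition}\label{bd}
If $D_n$ does not tend to infinity, then $\ee$ is a point.
\end{proposition}

\begin{proof}
Suppose that $D_n\leq D$ for infinitely many $n$. For such an $n$, let $j\geq n$
be the first good time. For $n+N\leq i<j$ we have $x_i\in O_\infty$, so $f$ is
injective on $P_0(x_i)$. Hence $D_j\leq Dd^N$. Only finitely many pairs of
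pieces occur in \eqref{good}. So, by (M2), $\W(P_j(x),P_{j+l}(x))$ is bounded
along an infinite sequence of times $j$, and (M4) applies to a subsequence.
\end{proof}

\subsection{A nest of return domains}\label{nest}
For the rest of the proof we assume that $D_n\to\infty$. We start with a well
known observation.

\begin{lemma}\label{entry}
Let $Q$ be a piece of depth $q$, let $y\in\Orb$, and let $t\geq0$. If
$f^t(y)\in Q$ and $f^j(y)\notin Q$ for $0<j<t$, then $f^t:P_{q+t}(y)\to Q$ has
degree at most $\delta$.
\end{lemma}

\begin{proof}
The pieces $P_{q+t-j}(f^j(y))$, $0\leq j<t$, are pairwise disjoint. Indeed, if
those with indices $i<j$ met, the second would contain $f^i(y)$, and then
$f^{i+t-j}(y)\in Q$. So together they contain at most $2d-2$ critical points,
counted with multiplicity. A proper map between disks with $m$ critical points
has degree $m+1\leq2^m$.
\end{proof}

Call a piece \emph{frequent} if it contains infinitely many points of $\Orb$.
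Let $Q$ be a frequent piece of depth $q$. For $y\in\Orb$, the \emph{entry time}
of $y$ into $Q$ is the least $t\geq0$ with $f^t(y)\in Q$.

\emph{These entry times are bounded, for fixed $Q$.} Indeed, let $t'\geq 0$ be
least with $x_{t'}\in P_{q+t}(y)$. Two applications of Lemma \ref{entry} give
$D_{q+t+t'}\leq\delta^2d^q$, and $D_n\to\infty$.

For $y\in\Orb\cap Q$, let $r\geq1$ be least with $f^r(y)\in Q$. We call
$Q'=P_{q+r}(y)$ a \emph{return domain} of $Q$, with \emph{return time} $r$.
Every point of $Q'$ first returns to $Q$ at time $r$, and $f^r:Q'\to Q$ has
degree at most $\delta$. As entry times are bounded, $Q$ has only finitely many
return domains.

Let $\omega$ be the set of points which lie in a frequent piece of every depth.
Then $f(\omega)\subseteq\omega$. We now fix $l$ so large that \eqref{good}
holds, and that every critical point in a frequent piece of depth at least $l$
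belongs to $\omega$.

\begin{lemma}\label{escape}
Let $Q$ be a frequent piece of depth at least $l$, and let $Q'$ be a frequent
return domain of $Q$, with return time $r$. Then $f^r(y)\notin Q'$ for
infinitely many $y\in\Orb\cap Q'$.
\end{lemma}

\begin{proof}
Let $g=f^r:Q'\to Q$. If the lemma fails, some $y\in\Orb$ has $g^i(y)\in Q'$ for
all $i\geq0$. These are the only visits of the orbit of $y$ to $Q$. So $Q'$ is
the only frequent piece of its depth in $Q$, and $\omega\cap Q\subseteq Q'$.
Hence $g$ maps $\omega\cap Q$ into itself. By the choice of $l$, this set
contains all critical values of $g$, which therefore lie in $g^{-i}(Q)$ for
every $i$.

By the Riemann--Hurwitz formula, a piece in $Q$ containing all critical values
of $g$ has a connected preimage under $g$. By induction, each $g^{-i}(Q)$ is a
single piece. It contains both $y$ and $f^r(y)$. So these two points lie in the
same end, and $\ee$ is not wandering, a contradiction.
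\end{proof}

We construct frequent pieces $Q_0\supseteq Q_1\supseteq\cdots$, where $Q_{n+1}$
is a return domain of $Q_n$ with return time $r_n$. By \eqref{good}, there is a
frequent piece $Q_0$ of depth $l$ which is compactly contained in a piece of
depth $0$. Let $Q_1$ be any frequent return domain of $Q_0$. For $n\geq1$,
Lemma \ref{escape} lets us choose $Q_{n+1}$ so that it contains infinitely many
$y\in\Orb$ with $f^{r_{n-1}}(y)\notin Q_n$.

Let $n\geq2$. Such a point $y$ first returns to $Q_{n-1}$ at time $r_{n-1}$,
and it is then outside $Q_n$. It needs $r_{n-2}$ further steps even to return
to $Q_{n-2}$. Hence
$$r_n\geq r_{n-1}+r_{n-2}.$$
Let $q_n$ be the depth of $Q_n$, so that $q_{n+1}=q_n+r_n$. By induction,
\begin{equation}\label{fib}
r_n\geq r_0+\dots+r_{n-2}=q_{n-1}-q_0,\qquad n\geq1.
\end{equation}

For $y\in\Orb$, let $t_n(y)$ be the entry time of $y$ into $Q_n$, and put
$$E_n(y)=P_{q_n+t_n(y)}(y).$$
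Since $t_{n+1}(y)\geq t_n(y)$, the piece $E_{n+1}(y)$ is at least $r_n$ levels
deeper than $E_n(y)$. The next lemma is all the combinatorics we need. Its
point is that the bound $\delta^3$ does not depend on $k$.

\begin{lemma}\label{comb}
Let $y\in\Orb$ and $0\leq k<n$, and put $h=f^{t_n(y)+q_n-q_k}$. Then:

\textup{1.} $h$ maps $E_n(y)$ onto $Q_k=E_k(h(y))$ with degree at most
$\delta^{n-k+1}$;

\textup{2.} $h$ is at most $\delta^3$-to-one on $E_{n+1}(y)$, and
$h(E_{n+1}(y))\subseteq E_{n-1}(h(y))$.
\end{lemma}

\begin{proof}
The map $h$ is the composition $E_n(y)\to Q_n\to Q_{n-1}\to\dots\to Q_k$, and
Lemma \ref{entry} applies to each arrow. This proves the first assertion.

By \eqref{fib}, the piece $h(E_{n+1}(y))$ has depth at least
$q_k+r_n\geq q_{n-1}$. Therefore the composition
$$E_{n+1}(y)\to Q_{n+1}\to Q_n\to Q_{n-1},$$
which has degree at most $\delta^3$, is of the form $f^j\circ h$ with $j\geq0$.
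This bounds the degree of $h$ on $E_{n+1}(y)$. It also shows that
$h(E_{n+1}(y))=P_{q_{n-1}+j}(h(y))$ and $j\geq t_{n-1}(h(y))$, which gives the
inclusion.
\end{proof}

\subsection{Complex bounds}\label{bounds}
The analytic input is the following inequality, proved in Section \ref{app}.

\begin{lemma}\label{cover}
Let $g:U\to V$ be a proper holomorphic map of degree at most $D$ between disks.
Let $\Lambda\Subset\Lambda'\subseteq U$ and $Y\Subset V$ be disks such that
$g(\Lambda')\subseteq Y$ and $g$ is at most $m$-to-one on $\Lambda'$. Then
$$\W(U,\Lambda)\leq18+18\sqrt{\W(\Lambda',\Lambda)\,
\big(m\,\W(V,Y)+2\pi D\big)}.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{wander}]
By Proposition \ref{bd}, we may work in the setting of Section \ref{nest}. The
piece $E_{n+1}(y)$ is a pullback of $Q_0$, so it is compactly contained in the
piece $l$ levels above it. Choose $n_0$ with $r_n\geq l$ for $n\geq n_0$. For
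such $n$ we get $E_{n+1}(y)\Subset E_n(y)$. As entry times are bounded, the
supremum
$$w_n=\sup_{y\in\Orb}\W\big(E_n(y),E_{n+2}(y)\big),\qquad n\geq n_0,$$
is taken over finitely many pairs of pieces, so it is finite. We show that the
sequence $(w_n)$ is bounded.

Put $M=36^2\delta^7$ and $C=18\sqrt{2\pi}\,\delta^{M+3}$. Choose $w$ such that
$w_i\leq w$ for $n_0\leq i\leq n_0+2M$, and $18+C\sqrt w\leq w/2$. Let
$n>n_0+2M$, suppose that $w_i\leq w$ for $n_0\leq i<n$, and let $y\in\Orb$.

First apply Lemma \ref{comb} with $(n-2,n+1)$ in place of $(k,n)$. It gives a
point $y'\in\Orb$ and a proper map $E_{n+1}(y)\to E_{n-2}(y')$ of degree at
most $\delta^4$, which sends $E_{n+2}(y)$ into $E_n(y')$. By (M2),
$$\W\big(E_{n+1}(y),E_{n+2}(y)\big)\leq\delta^4w.$$

Next let $k=n-1-2M$, and let $h:E_n(y)\to Q_k$ be the map of Lemma \ref{comb}.
Put $Y=E_{n-1}(h(y))$. By (M3),
$$\md(Q_k,Y)\geq\sum_{i=0}^{M-1}
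\md\big(E_{k+2i}(h(y)),E_{k+2i+2}(h(y))\big)\geq\frac Mw.$$

Now apply Lemma \ref{cover} to $h$, with $\Lambda'=E_{n+1}(y)$,
$\Lambda=E_{n+2}(y)$, $m=\delta^3$ and $D=\delta^{2M+2}$. We obtain
\begin{align*}
\W\big(E_n(y),E_{n+2}(y)\big)
&\leq18+18\sqrt{\delta^4w\Big(\frac{\delta^3w}{M}+2\pi\delta^{2M+2}\Big)}\\
&\leq18+\frac w2+C\sqrt w\ \leq\ w.
\end{align*}
By induction, $w_n\leq w$ for all $n\geq n_0$. Since
$\ee\subseteq\bigcap E_n(x)$, the theorem follows from (M4).
\end{proof}

\subsection{Appendix: the covering inequality}\label{app}

\begin{proof}[Proof of Lemma \ref{cover}]
Consider an annulus of modulus $\mu$ in a disk. Uniformize it by a cylinder of
circumference $1$ and height $\mu$, and let $\sigma_t$, $0<t<\mu$, be the
horizontal circles, numbered outwards. Let $\ell(t)$ be the length of
$\sigma_t$ and $A(t)$ the area it encloses, both in the hyperbolic metric of
the disk. The hyperbolic isoperimetric inequality $\ell^2\geq4\pi A+A^2$ and
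the Cauchy--Schwarz inequality give
\begin{equation}\label{la}
A(t)^2\leq\ell(t)^2\leq A'(t).
\end{equation}

\emph{Step 1: from modulus to area.}
Apply \eqref{la} to the annulus between $Y$ and $\partial V$. Integrating
$(-1/A)'\geq1$, we get $\area_V(Y)\leq\W(V,Y)$.

\smallskip
\emph{Step 2: pulling back the area.}
We may assume that $U=V=\D$, so that $g$ is a Blaschke product. Let
$\rho=2/(1-|z|^2)$ and $\rho_g=(\rho\circ g)|g'|$. By the Schwarz lemma,
$\rho_g\leq\rho$. The function
$$u=\log\frac{\rho}{\rho_g}=\log\frac{1-|g(z)|^2}{(1-|z|^2)\,|g'(z)|}$$
is smooth across $\partial\D$ and invariant under $z\mapsto1/\bar z$. So its
normal derivative vanishes on $\partial\D$. Its Laplacian in $\D$ is
$\rho^2-\rho_g^2$, minus a mass $2\pi$ at each of the $\deg g-1$ critical
points. By Green's formula,
$$\int_\D(\rho^2-\rho_g^2)\,dx\,dy=2\pi(\deg g-1).$$
The integrand is non-negative, so by Step 1
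$$\area_U(\Lambda')\leq\int_{\Lambda'}\rho_g^2\,dx\,dy+2\pi D
\leq m\,\W(V,Y)+2\pi D.$$

\emph{Step 3: from area to modulus.}
Integrate the second inequality of \eqref{la} over the annulus between
$\Lambda$ and $\partial\Lambda'$, using the metric of $U$. We find a Jordan
curve $\sigma$ around $\Lambda$ whose length $\ell$ satisfies
$$\ell^2\leq\W(\Lambda',\Lambda)\,\area_U(\Lambda').$$
Let $S\subseteq U$ be the closed region bounded by $\sigma$, and let
$v=\max\{0,1-\dist_U(\cdot,S)\}$. The hyperbolic gradient of $v$ has norm at
most $1$, and vanishes outside the $1$-neighborhood of $\sigma$. This
neighborhood is covered by at most $\ell+1$ hyperbolic balls of radius $2$,
each of area $2\pi(\cosh2-1)<18$. The Dirichlet integral may be computed in the
hyperbolic metric, so (M1) gives $\W(U,\Lambda)\leq18(\ell+1)$. With Step 2,
this proves the lemma.
\end{proof}

\section{The periodic case}\label{periodic}

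\begin{proposition}\label{per}
If $b^k\theta=\theta$ for some $k\geq1$, then $I(\theta)$ is a point.
\end{proposition}

\begin{proof}
We may assume that $\ee=\ee(\theta)$ is regular. Let $(P_n)$ be its nest, and
let $z_0$ be the landing point of $R=R(\theta)$. Since $\ee=\bigcap P_n$, we
can fix $n$ such that all critical points of $f^k:P_{n+k}\to P_n$ lie in $\ee$.
The critical values then lie in $\ee$ too. The set $\{a\}\cup R\cup\ee$ is a
continuum which meets $\EC\setminus P_n$. So the components of the open set
$P_n\setminus(R\cup\ee)$ are simply connected, and they contain no critical
value of this map.

For $w$ in the upper half-plane, put $\Phi(w)=\phi(e^{2\pi i(\theta+w)})$. Then
$f^k(\Phi(w))=\Phi(\lambda w)$, where $\lambda=b^k$. We must show that
$\Phi(w)\to z_0$ as $w\to0$. For non-tangential approach this is Lindel\"of's
theorem. As $I(\theta)\subseteq P_{n+k}$, there is $0<\varepsilon<1/2$ such
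that the quarter disk
$$S=\{0<|w|\leq\varepsilon,\ 0<\arg w<\pi/2\}$$
satisfies $\Phi(S)\Subset P_{n+k}$. Let $U$ be the component of
$P_n\setminus(R\cup\ee)$ which contains $\Phi(S)$.

The map $\Phi(w)\mapsto\Phi(w/\lambda)$ on $\Phi(S)$ extends to a branch
$g:U\to P_{n+k}$ of $f^{-k}$. The connected set $g(U)$ meets $U$, and it avoids
$R\cup\ee$ because $f^k(R\cup\ee)=R\cup\ee$. Hence $g(U)\subseteq U$. The
iterates $g^j$ form a normal family and converge to $z_0$ on $\Phi(S)$. So they
converge to $z_0$ uniformly on compact subsets of $U$.

Let $T=\{\varepsilon/\lambda\leq|w|\leq\varepsilon,\ 0<\arg w\leq\pi/4\}$.
Every point of $\ol{\Phi(T)}\setminus\Phi(T)$ lies in an end $\ee(\theta+t)$
with $\varepsilon/\lambda\leq t\leq\varepsilon$. By Proposition \ref{rays},
these ends are disjoint from $\ee$. Thus the continuum $\ol{\Phi(T)}$ lies in
$P_n\setminus(R\cup\ee)$, hence in $U$. It follows that the sets
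$\Phi(T/\lambda^j)=g^j(\Phi(T))$ converge uniformly to $z_0$. In other words,
$\Phi(w)\to z_0$ as $w\to0$ with $0<\arg w\leq\pi/4$. The same argument in the
other quarter disk handles $3\pi/4\leq\arg w<\pi$, and the remaining approach
is non-tangential.
\end{proof}

\section{Proof of the main theorem}\label{final}

\subsection{Proof of Theorem \ref{main}}
Let $\theta$ be any angle. If $\ee(\theta)$ is not regular, or is wandering,
then $I(\theta)$ is a point by Proposition \ref{ends} or Theorem \ref{wander}.
Otherwise $\ee(b^j\theta)=\ee(b^{j+k}\theta)$ for some $j\geq0$ and $k\geq1$,
and this end is regular. By Proposition \ref{rays}, the angle $b^j\theta$ is
periodic. By Proposition \ref{per}, $f^j(I(\theta))$ is a point, and so is the
connected set $I(\theta)$. Therefore $\phi$ extends continuously to $\ol\D$,
and $\partial B=\phi(\partial\D)$ is locally connected.

By Carath\'eodory's theorem, $\partial B$ is a Jordan curve if and only if no
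two rays of $B$ land at the same point. If $b\geq3$, two fixed rays land at
$\infty$, so $\partial B$ is not a Jordan curve.

Let $b=2$, and suppose that two rays land together. Then they have the same
end. By Proposition \ref{rays}, some ray $R(\theta)$ with $\theta\neq0$ lands
at $\infty$. Since $f$ is an orientation preserving homeomorphism near
$\infty$, doubling acts injectively on the angles of the rays landing there,
and preserves their cyclic order. It fixes $0$, so it is increasing on the
other such angles, represented in $(0,1)$. Thus the orbit of $\theta$ is a
strictly monotone sequence in $(0,1)$. It converges in $\mathbb R/\mathbb Z$ to
a fixed angle without reaching it, which is impossible because doubling is
expanding. Hence $\partial B$ is a Jordan curve. \qed

\subsection{Concluding remarks}
Sections \ref{nest} and \ref{bounds} use nothing specific to Newton maps. They
need only that the pieces are disks with the Markov property, finitely many of
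each depth, and that one frequent piece is compactly contained in a piece of
depth $0$. They apply equally to the Branner--Hubbard puzzle \cite{BH} of a
polynomial with disconnected Julia set, where \eqref{good} holds at all times.
There they give another proof that wandering components of the filled Julia set
are points, which is due to Kozlovski and van Strien \cite{KS} and to Qiu and
Yin \cite{QY}. On the other hand, our nest gives no control of the shape of
critical pieces, which the enhanced nest provides and which is used in rigidity
theorems.

\end{document}
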